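# A short proof that approximate AF flows are cocycle perturbations of AF flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto proved that a flow on a unital AF algebra is a cocycle perturbation of an AF flow if and only if it is an approximate AF flow. We give a short, self-contained proof. Its main step corrects an approximate cocycle to an exact one by making a single projection invariant. The proof also gives a stronger local result: in any unital C\*-algebra, a finite-dimensional subalgebra that is invariant up to $\delta$ becomes invariant after perturbation by a cocycle of size $O(\delta)$.

## 1. Introduction

A *flow* on a unital C\*-algebra $A$ is a point-norm continuous action $\alpha$ of $\mathbb R$ by automorphisms. An *$\alpha$-cocycle* is a norm-continuous map $u:\mathbb R\to\mathcal U(A)$ with $u_s\alpha_s(u_t)=u_{s+t}$. The flow $\alpha^u_t=\operatorname{Ad}u_t\circ\alpha_t$ is a *cocycle perturbation* of $\alpha$. If $v$ is an $\alpha^u$-cocycle, then $vu$ is an $\alpha$-cocycle. Also $u^*$ is an $\alpha^u$-cocycle, so $\alpha$ is a cocycle perturbation of $\alpha^u$.

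An *AF flow* is a flow that leaves invariant each member of an increasing sequence of finite-dimensional C\*-subalgebras with dense union.

For C\*-subalgebras $B,C\subset A$, write $B\subset_\delta C$ if for each $x\in B$ there is $y\in C$ with $\|x-y\|\le\delta\|x\|$. Put
$$\operatorname{dist}(B,C)=\inf\{\delta>0: B\subset_\delta C,\ C\subset_\delta B\}.$$

**Theorem A** (Kishimoto [6, Theorem 1.1]). *For a flow $\alpha$ on a unital AF algebra $A$, the following are equivalent.*

1. *$\alpha$ is a cocycle perturbation of an AF flow.*
2. *$\alpha$ is an approximate AF flow: there is an increasing sequence $(A_n)$ of finite-dimensional C\*-subalgebras with dense union such that*
$$\sup_{t\in[0,1]}\operatorname{dist}(\alpha_t(A_n),A_n)\to0.\tag{1}$$

### Previous work

The difficulty is to make an almost invariant subalgebra invariant with estimates that do not depend on its dimension. The only earlier proof I know is the original one [6, §§3–5], which treats matrix algebras, UHF algebras and AF algebras in turn. It uses Christensen's near-inclusion theorem [3, Theorem 5.3], together with the following tools.

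- For a full matrix subalgebra it constructs a suitable invariant pure state. This takes a passage to $A\otimes A^{\mathrm{op}}$, ground states, Kadison transitivity, Borchers' theorem, spectral subspaces and a direct integral decomposition.
- The centres of the $A_n$ need a separate dilation argument and a long power series estimate.
- The two cases are combined through a continuous field of UHF algebras. A further argument preserves the subalgebras already made invariant.

### What is new

The proof below uses none of these tools, and it has no case distinctions. It needs only functional calculus, linear differential equations, Haar measure, the GNS construction, and path lifting for $SU(n)\to\operatorname{Aut}(M_n)$. No perturbation theorem is quoted. We deduce Theorem A from the following result. A *unital* subalgebra is one containing $1_A$.

**Theorem B.** *There are absolute constants $\delta_0,K>0$ with the following property. Let $\alpha$ be a flow on a unital C\*-algebra $A$, and let $D\subset B$ be unital finite-dimensional C\*-subalgebras of $A$. Suppose that $D$ is $\alpha$-invariant and that $\alpha_t(B)\subset_\delta B$ for $t\in[0,1]$, where $\delta\le\delta_0$. Then there is an $\alpha$-cocycle $u$ such that*
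$$\sup_{t\in[0,1]}\|u_t-1\|\le K\delta,\qquad \alpha^u_t(B)=B,\qquad \alpha_t^u|_D=\alpha_t|_D\quad(t\in\mathbb R).$$

The corresponding statement in [6] is Lemma 1.2. It assumes that $A$ is AF and that $B$ is the first term of a sequence satisfying (1), and it gives no rate. The linear rate in Theorem B is optimal, since $\alpha^u_t(B)=B$ implies $\alpha_t(B)\subset_{2\|u_t-1\|}B$.

The plan is as follows. On $B$, the map $\alpha_t$ is close to $\operatorname{Ad}b_t$ for an approximate one-parameter group of unitaries $b_t\in B$ (Lemma 3). Approximate cocycles can be corrected to exact ones (Lemma 2). We apply this correction twice: first inside $B$, to get a flow $\beta$ on $B$, and then inside $A$, to make $\alpha$ agree with $\beta$.

### Credit for ideas

Lemma 1 is a standard smoothing argument, of which [6, Lemma 3.4] is a version. Averaging a projection to produce a nearby homomorphism, as in Lemma 3, is Christensen's method [2]. The final iteration is the one indicated in [6].

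Lemma 2 is a stability result in the spirit of Kazhdan [5]. See [4] for a dilation approach to such results, and [1] for approximate cocycles of compact groups. Our dilation is a periodic form of the Packer–Raeburn stabilization trick [7, Theorem 3.4]; it amounts to inducing from $\mathbb Z$ to $\mathbb R$.

## 2. Conventions

Throughout, $\delta$ is smaller than a suitable absolute constant. We write
$$x\approx y\quad\text{if}\quad\|x-y\|\le C\delta\ \text{ for an absolute constant } C.$$
For linear maps the norm is the operator norm. When $\approx$ occurs in a hypothesis, the constant in the conclusion and the required smallness of $\delta$ depend only on the constant in that hypothesis. **No constant depends on an algebra, a dimension or a flow.** Integrals over unitary groups use normalized Haar measure.

We use two familiar rounding operations.

**(U) Unitaries.** If $x\approx a$ with $a$ unitary, then $x$ is invertible, and $\operatorname{pol}(x)=x(x^*x)^{-1/2}$ is a unitary with $\operatorname{pol}(x)\approx a$. It depends continuously on $x$. If $xc=dx$ and $xc^*=d^*x$, then $x^*x$ commutes with $c$, so $\operatorname{pol}(x)c=d\operatorname{pol}(x)$.

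**(P) Projections.** If $x=x^*\approx p$ with $p$ a projection, then the spectrum of $x$ lies within $\|x-p\|\le1/4$ of $\{0,1\}$. Hence
$$q=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-x)^{-1}\,d\zeta$$
is a projection with $q\approx p$, and the resolvents in the integral have norm at most $4$. Since $qp+(1-q)(1-p)\approx1$, (U) shows that
$$v=\operatorname{pol}\big(qp+(1-q)(1-p)\big)$$
satisfies $v\approx1$ and $vpv^*=q$. Both $q$ and $v$ depend continuously on $x$, and $v=1$ when $x=p$.

## 3. Correcting approximate cocycles

**Lemma 1.** *Let $\sigma$ be a flow on a unital C\*-algebra $N$, and let $p\in N$ be a projection with $\sigma_t(p)\approx p$ for $t\in[0,1]$. Then there is a $\sigma$-cocycle $w$ in $N$ such that $\sigma^w$ fixes $p$ and $w_t\approx1$ for $t\in[0,1]$.*

*Proof.* Let $\partial$ be the generator of $\sigma$, and put $x=\int_0^1\sigma_t(p)\,dt$. Then $x\approx p$ and $\partial x=\sigma_1(p)-p\approx0$. Take $q$ and $v$ from (P). Differentiating under the integral gives
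$$\partial q=\frac1{2\pi i}\oint(\zeta-x)^{-1}(\partial x)(\zeta-x)^{-1}\,d\zeta\approx0.$$
So $k=q(\partial q)-(\partial q)q$ is skew-adjoint and $k\approx0$. From $q^2=q$ we get $\partial q=q(\partial q)+(\partial q)q$ and $q(\partial q)q=0$. Hence $[k,q]=-\partial q$.

Let $y$ be the $\sigma$-cocycle solving $y_t'=y_t\sigma_t(k)$, $y_0=1$. Then $\|y_t-1\|\le|t|\,\|k\|$, and
$$\frac{d}{dt}\,y_t\sigma_t(q)y_t^*=y_t\,\sigma_t([k,q]+\partial q)\,y_t^*=0.$$
Thus $\sigma^y$ fixes $q=vpv^*$, and the cocycle $w_t=v^*y_t\sigma_t(v)$ has the required properties. ∎

**Lemma 2.** *Let $\alpha$ be a flow on a unital C\*-algebra $A$, and let $\gamma$ be a flow on a unital finite-dimensional C\*-subalgebra $D\subset A$. Let $a:[0,1]\to\mathcal U(A)$ be continuous, with $a_0=1$ and*
$$a_s\alpha_s(a_t)\approx a_{s+t},\qquad \operatorname{Ad}a_t\circ\alpha_t|_D\approx\gamma_t\qquad(s,t\ge0,\ s+t\le1).$$
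*Then there is an $\alpha$-cocycle $u$ such that $u_t\approx a_t$ for $t\in[0,1]$ and $\alpha_t^u|_D=\gamma_t$ for all $t\in\mathbb R$.*

*Proof.* **Step 1: make the second relation exact.** For $t\in[0,1]$ put
$$x_t=\int_{\mathcal U(D)}\gamma_t(g)\,a_t\,\alpha_t(g)^*\,dg.$$
This is a continuous path with $x_0=1$ and $x_t\approx a_t$. Invariance of Haar measure gives $x_t\alpha_t(d)=\gamma_t(d)x_t$ for all unitaries $d\in D$, hence for all $d\in D$. Replace $a_t$ by $\operatorname{pol}(x_t)$. By (U), the hypotheses persist, and now $\operatorname{Ad}a_t\circ\alpha_t|_D=\gamma_t$ for $t\in[0,1]$.

**Step 2: solve the problem in $C(\mathbb T,A)$, where $\mathbb T=\mathbb R/\mathbb Z$.** Extend $a$ to $\mathbb R$ by the rule
$$a_{r+1}=a_r\alpha_r(a_1)\qquad(r\in\mathbb R).\tag{2}$$
The extension is continuous because $a_0=1$. The automorphisms $\theta_r=\operatorname{Ad}a_r\circ\alpha_r$ satisfy $\theta_{r+1}=\theta_r\theta_1$, so $\theta_r|_D=\gamma_r$ for all $r\in\mathbb R$. Define
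$$z_t(r)=a_r\,\alpha_t(a_{r-t})^*\qquad(r,t\in\mathbb R).$$
By (2), $z_t(r+1)=z_t(r)$. So $t\mapsto z_t$ is a norm-continuous path of unitaries in $C(\mathbb T,A)$. For all $r\in\mathbb R$ we have
$$z_s(r)\,\alpha_s(z_t(r-s))=z_{s+t}(r)\qquad(s,t\in\mathbb R),\tag{3}$$
$$z_t(r)\,\alpha_t(d)\,z_t(r)^*=\theta_r\theta_{r-t}^{-1}(d)=\gamma_t(d)\qquad(d\in D,\ t\in\mathbb R),\tag{4}$$
$$z_t(r)\approx a_t\qquad(t\in[0,1]).\tag{5}$$

Equations (3) and (4) follow by substitution. For (5), note that $z_t(t+r)=a_{t+r}\alpha_t(a_r)^*$. By periodicity it suffices to show $a_{t+r}\approx a_t\alpha_t(a_r)$ for $r,t\in[0,1]$. If $t+r\le1$, this is the hypothesis. Otherwise put $s=t+r-1$, so that $s+(1-r)=t$. Then (2) and two uses of the hypothesis give
$$a_{t+r}=a_s\alpha_s(a_1)\approx a_s\,\alpha_s(a_{1-r})\,\alpha_t(a_r)\approx a_t\alpha_t(a_r).$$

**Step 3: compress back to $A$.** Let $e$ be the projection of $L^2(\mathbb T)$ onto the constants. Let $E$ be the C\*-algebra generated by $e$ and the multiplication operators $C(\mathbb T)$. Conjugation by rotations fixes $e$ and is point-norm continuous on $C(\mathbb T)$, so it defines a flow on $E$. Its tensor product with $\alpha$ is a flow $\tau$ on $M=E\otimes_{\min}A$, with
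$$\tau_t(f)(r)=\alpha_t(f(r-t))\qquad(f\in C(\mathbb T,A)\subset M).$$
The projection $p=e\otimes1$ is fixed by $\tau$. Since $e$ has rank one, $pMp=e\otimes A$, and $\tau$ acts on this corner as $\alpha$.

By (3), $z$ is a $\tau$-cocycle. Put $\sigma=\tau^z$. By (4), $\sigma_t(1\otimes d)=1\otimes\gamma_t(d)$ for $d\in D$. So $\sigma$ restricts to a flow on $N=M\cap(1\otimes D)'$, which contains $p$. Since $p$ commutes with $1\otimes a_t$, (5) gives
$$\sigma_t(p)=z_tpz_t^*\approx p\qquad(t\in[0,1]).$$

Let $w$ be the $\sigma$-cocycle in $N$ given by Lemma 1, and consider the $\tau$-cocycle $c_t=w_tz_t$. Both $\tau$ and $\tau^c=\sigma^w$ fix $p$, so $c_t$ commutes with $p$. Hence
$$c_tp=e\otimes u_t$$
defines an $\alpha$-cocycle $u$. For $t\in[0,1]$ we have $c_t\approx1\otimes a_t$, so $u_t\approx a_t$. Finally, $w_t$ commutes with $1\otimes D$, so $\tau_t^c(1\otimes d)=1\otimes\gamma_t(d)$ for $d\in D$. Multiplying by $p$ gives $\alpha^u_t(d)=\gamma_t(d)$. ∎

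## 4. Proof of Theorem B

**Lemma 3.** *Let $\alpha$ be a flow on a unital C\*-algebra $A$, and let $B$ be a unital finite-dimensional C\*-subalgebra with $\alpha_t(B)\subset_\delta B$ for $t\in[0,1]$. Then there is a continuous map $b:[0,1]\to\mathcal U(B)$ with $b_0=1$ and*
$$\operatorname{Ad}b_t|_B\approx\alpha_t|_B,\qquad b_sb_t\approx b_{s+t}\qquad(s,t\ge0,\ s+t\le1).$$

*Proof.* **Construction.** Write $B$ as a direct sum of matrix blocks. We define $b_t$ one block at a time. Let $\rho:B\to M_n$ be the quotient map onto a block. Extend a vector state of $\rho$ to a state of $A$, and let $(\pi,H,\Omega)$ be its GNS representation. The subspace $\pi(B)\Omega$ is a copy of $\mathbb C^n$ on which $B$ acts by $\rho$. The projection $p$ onto it commutes with $\pi(B)$. Hence $\|[\pi\alpha_t(g),p]\|\le2\delta$ for $g\in\mathcal U(B)$ and $t\in[0,1]$, and so
$$x_t=\int_{\mathcal U(B)}\pi\alpha_t(g)\,p\,\pi\alpha_t(g)^*\,dg\approx p.$$
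The operator $x_t$ commutes with $\pi\alpha_t(B)$ and is norm-continuous in $t$, with $x_0=p$. By (P), there is a continuous path of unitaries $v_t\approx1$ on $H$, with $v_0=1$, such that $v_tpv_t^*$ commutes with $\pi\alpha_t(B)$. Therefore
$$\rho_t(x)=v_t^*\,\pi\alpha_t(x)\,v_t\big|_{pH}$$
is a continuous path of unital \*-homomorphisms $B\to M_n$ with $\rho_0=\rho$.

The image under $\rho_t$ of the unit of our block is a continuous path of projections starting at $1$, so it equals $1$. Thus $\rho_t=\phi_t\circ\rho$ for a continuous path $\phi_t\in\operatorname{Aut}(M_n)$ starting at the identity. Lift this path through the finite covering $\operatorname{Ad}:SU(n)\to\operatorname{Aut}(M_n)$, starting at $1$. Take the lift as the component $\rho(b_t)$ of $b_t$.

**The first estimate.** Let $x\in B$ with $\|x\|\le1$, and choose $y\in B$ with $\|\alpha_t(x)-y\|\le\delta$. In every block,
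$$\rho(b_txb_t^*)=\rho_t(x)\approx\pi(y)|_{pH}=\rho(y).$$
The norm of $B$ is the maximum of the norms of its blocks. So $b_txb_t^*\approx y\approx\alpha_t(x)$.

**The second estimate.** For $x\in B$ with $\|x\|\le 1$, the first estimate gives
$$\operatorname{Ad}(b_sb_t)(x)\approx\alpha_s(b_txb_t^*)\approx\alpha_{s+t}(x)\approx\operatorname{Ad}b_{s+t}(x).$$
This determines $b_{s+t}^*b_sb_t$ approximately, up to a scalar in each block. The determinant removes the scalar, as follows.

Fix $s,t$ and a block $\rho$, and put
$$W_\lambda=\rho\big(b_{\lambda(s+t)}^*\,b_{\lambda s}\,b_{\lambda t}\big)\in SU(n)\qquad(\lambda\in[0,1]).$$
Then $W_0=1$ and $\|\operatorname{Ad}W_\lambda-\mathrm{id}\|\le\eta$, where $\eta<1$ is an absolute multiple of $\delta$. If $\mu,\nu$ are eigenvalues of $W_\lambda$, then $\mu\bar\nu$ is an eigenvalue of $\operatorname{Ad}W_\lambda$. Hence $|\mu-\nu|\le\eta$.

Suppose that $\|W_\lambda-1\|\le1$ on an interval $[0,\lambda_0]$. There $W_\lambda=\exp(ih_\lambda)$, where $h_\lambda$ is self-adjoint, continuous in $\lambda$, and of norm at most $\pi/3$. The trace of $h_\lambda$ lies in $2\pi\mathbb Z$ and starts at $0$, so it is $0$. Thus $0$ lies between the least and greatest eigenvalues of $h_\lambda$. Since any two eigenvalues of $W_\lambda$ are within $\eta$, it follows that $\|W_\lambda-1\|\le\eta<1$ on $[0,\lambda_0]$.

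Consequently there is no first $\lambda$ with $\|W_\lambda-1\|=1$. We may therefore take $\lambda_0=1$ and obtain $\|W_1-1\|\le\eta$. This holds in every block, so $b_sb_t\approx b_{s+t}$. ∎

*Proof of Theorem B.* Take $b$ from Lemma 3. Apply Lemma 2 to the algebra $B$ with the trivial flow, the subalgebra $D$, the flow $\gamma=\alpha|_D$, and $a=b$. We get a one-parameter unitary group $c$ in $B$ with $c_t\approx b_t$ on $[0,1]$, and the flow $\beta_t=\operatorname{Ad}c_t$ on $B$ satisfies
$$\beta_t|_D=\alpha_t|_D\quad(t\in\mathbb R),\qquad \beta_t\approx\alpha_t|_B\quad(t\in[0,1]).$$

Now apply Lemma 2 to the algebra $A$ with the flow $\alpha$, the subalgebra $B$, the flow $\gamma=\beta$, and $a\equiv1$. We get an $\alpha$-cocycle $u$ with $u_t\approx1$ on $[0,1]$ and $\alpha^u_t|_B=\beta_t$ for all $t$. This $u$ has the three required properties. ∎

## 5. Proof of Theorem A

**Condition (1) is preserved by cocycle perturbation, with the same sequence $(A_n)$.** Let $u$ be an $\alpha$-cocycle. The set $\{u_t:t\in[0,1]\}$ is compact, so there are $\varepsilon_n\to0$ such that each of these $u_t$ is within $\varepsilon_n$ of some $y\in A_n$. Put $\eta_n=2\varepsilon_n+\varepsilon_n^2$. For $x\in A_n$,
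$$\|u_txu_t^*-yxy^*\|\le\eta_n\|x\|,\qquad \|u_t^*xu_t-y^*xy\|\le\eta_n\|x\|.$$
Hence $\operatorname{dist}(u_tA_nu_t^*,A_n)\le\eta_n$. Also
$$\operatorname{dist}(\alpha_t^u(A_n),u_tA_nu_t^*)=\operatorname{dist}(\alpha_t(A_n),A_n).$$
Since $X\subset_\kappa Y\subset_\eta Z$ implies $X\subset_{\kappa+\eta+\kappa\eta}Z$, condition (1) passes from $\alpha$ to $\alpha^u$.

An AF flow satisfies (1) trivially, so this proves **1 ⇒ 2**.

**2 ⇒ 1.** For large $n$, the algebra $A_n$ contains an invertible element of $A$, and hence contains $1_A$. Discarding finitely many terms, we may assume this for all $n\ge1$. Put $A_0=\mathbb C1$.

We construct indices $0=n_0<n_1<\cdots$ and $\alpha$-cocycles $u^{(k)}$ such that the flow $\alpha^{(k)}=\alpha^{u^{(k)}}$ leaves $A_{n_0},\dots,A_{n_k}$ invariant. Start with $u^{(0)}=1$.

Suppose $n_k$ and $u^{(k)}$ are given. The flow $\alpha^{(k)}$ satisfies (1). So for sufficiently large $n_{k+1}>n_k$, Theorem B applies to $\alpha^{(k)}$ with $D=A_{n_k}$ and $B=A_{n_{k+1}}$, and gives an $\alpha^{(k)}$-cocycle $v$ with $\|v_t-1\|\le2^{-k}$ on $[0,1]$. Put $u^{(k+1)}=vu^{(k)}$. Then $\alpha^{(k+1)}$ leaves $A_{n_{k+1}}$ invariant and agrees with $\alpha^{(k)}$ on $A_{n_k}$. This completes the induction step.

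The cocycle identity gives $\|v_{s+t}-1\|\le\|v_s-1\|+\|v_t-1\|$ and $\|v_{-t}-1\|=\|v_t-1\|$. Therefore
$$\|u_t^{(k+1)}-u_t^{(k)}\|=\|v_t-1\|\le(1+|t|)\,2^{-k}\qquad(t\in\mathbb R).$$
So $u^{(k)}$ converges, uniformly on compact sets, to an $\alpha$-cocycle $u$. The flow $\alpha^u$ leaves every $A_{n_k}$ invariant, and these algebras have dense union. Thus $\alpha^u$ is an AF flow, and $\alpha$ is a cocycle perturbation of it. ∎
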